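\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\G{{\cal G}}
\def\D{{\cal D}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\M{{\cal M}}
\def\mi{{\mathrm{i}}}
\def\bbR{{\mathbb R}}
\def\ad{{\mathrm{ad}}}
\def\Ri{{R^{\mathrm{i}}}}
\def\CG{{\check G}}
\def\eps{\varepsilon}
\def\half{{\tfrac{1}{2}}}
\def\lla{\langle\langle}
\def\rra{\rangle\rangle}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf A short derivation of the Poisson-Lie momentum map
on the chiral WZNW phase space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{abstract}
Feh\'er and Marshall proved that the Poisson-Lie (PL) symmetries of the chiral WZNW
phase space are generated by a power of the monodromy matrix, $\Omega=M^{2\nu}$.
They treated factorisable and compact PL groups separately, each time
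by computing the Poisson bracket of a Heisenberg double in logarithmic coordinates.
We obtain both theorems from one argument that needs no Heisenberg double.
An identity for the derivative of the exponential map, used twice, shows that the
power map turns the vector fields encoding the WZNW bracket into the right-invariant
vector fields of the dual group. This is the momentum map condition, and the Poisson
property then follows from equivariance.
The argument also covers the triangular case $\nu=0$.
\end{abstract}

\section{Introduction with a summary of the chiral WZNW bracket}

The quantum group symmetries of the Wess-Zumino-Novikov-Witten (WZNW) model \cite{Wi}
appear classically as Poisson-Lie (PL) symmetries of its chiral sectors \cite{FG}.
Balog, Feh\'er and Palla \cite{BFP} showed how to adapt the chiral Poisson bracket (PB)
to a given constant $r$-matrix so that right multiplication becomes a PL action.
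Feh\'er and Marshall \cite{FM} then identified the momentum map of this action.
The aim of this paper is to give a short proof of their result.
We begin by describing the setting, with the conventions of \cite{FM}.

Let $G$ be a real or complex Lie group whose Lie algebra $\G$ has an invariant scalar
product $\langle\ ,\ \rangle$, not necessarily definite.
We sum over dual bases $\{T_a\}$, $\{T^a\}$ of $\G$ and regard $X\otimes Y$ as the operator
$Z\mapsto X\langle Y,Z\rangle$, so that $I=T^a\otimes T_a$ is the identity.
Translates of tangent vectors are written as matrix products, and the subscripts $1,2$ label
tensor factors. In the complex case, `smooth' means holomorphic.
Fix a solution $R^\nu\in\G\wedge\G$ of the modified classical Yang-Baxter equation
\begin{equation}
[R^\nu X,R^\nu Y]-R^\nu\bigl([R^\nu X,Y]+[X,R^\nu Y]\bigr)=-\nu^2[X,Y],
\label{YB}
\end{equation}
where $\nu^2$ lies in the ground field.
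It makes $G$ a PL group with the PB $\{q_1,q_2\}=[q_1q_2,R^\nu]$.
The associated exchange $r$-matrix \cite{BFP} is
\begin{equation}
r(M)=R^\nu+f_\nu(\ad_m),\qquad
z f_\nu(z)=\chi(\half z)-\chi(\nu z),\qquad \chi(z)=z\coth z,
\label{r}
\end{equation}
where $M=e^m$. Here $m$ ranges over an invariant open neighbourhood of $0\in\G$ on which
$\chi(\half\ad_m)$ and $\chi(\nu\,\ad_m)$ are defined, and which $\exp$ maps
diffeomorphically onto an open set $\CG\subset G$.

The chiral phase space is
\begin{equation}
\M_\CG=\{\eta\in C^\infty(\bbR,G)\,\vert\,\eta(x+2\pi)=\eta(x)M,\ M\in\CG\}.
\label{space}
\end{equation}
The PL symmetry acts by $\eta\mapsto\eta q$ for $q\in G$, and thus $M\mapsto q^{-1}Mq$.
All we need to know about the PB of \cite{BFP} is the relation
\begin{equation}
\{\eta_1(x),M_2\}=\eta_1(x)\left(M_2r^+-r^-M_2\right),
\qquad r^\pm=r(M)\pm\half I,
\label{PB}
\end{equation}
which gives the Hamiltonian vector fields of the functions of $M$.
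A momentum map \cite{Lu} for the symmetry is a Poisson map $b$ from $\M_\CG$
to the dual PL group $G^*$ such that
\begin{equation}
\lla\{\eta_{ij}(x),b\}\,b^{-1},T\rra=(\eta(x)T)_{ij}\qquad\forall T\in\G,
\label{mom}
\end{equation}
where $\lla\ ,\ \rra$ pairs $\G^*$ with $\G$.

Before \cite{FM}, the momentum map was known to be $m$ for $R^\nu=0$, $\nu=0$ \cite{BFP},
and $M$ for $\nu=\frac12$ \cite{FG}.
Theorems 1 and 2 of \cite{FM} state that, in a standard coordinate $\Omega$ on $G^*$, it is
\begin{equation}
\Omega=M^{2\nu}=e^{2\nu m}
\label{main}
\end{equation}
for the factorisable and for the standard compact PL groups, respectively.
The proof in \cite{FM} expresses two brackets on $\M_\CG$ and two brackets on each of
the two Heisenberg doubles in logarithmic coordinates, and compares the results.
The compact double requires an appendix of its own.
The calculation on the factorisable $G^*$ is also carried out in \cite{EEM}.

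We instead read (\ref{PB}) as a family of vector fields $V_X$ on $\CG$, indexed by $X\in\G$.
Condition (\ref{mom}) says that $b$ sends them to the right-invariant vector fields
of $G^*$, and this turns out to be a restatement of the definition of $f_\nu$.
The Poisson property requires no further calculation with logarithms.

The ingredients have precedents.
Alekseev and Kosmann-Schwarzbach \cite{AKS} formulated momentum maps through the action of
the double $D$ on $D/G$, and their formulation was applied to the monodromy matrix in \cite{BFP2}.
The principle that an equivariant momentum map is Poisson is due to Lu \cite{Lu};
we verify directly the instance that we need.
Our Lemma 1 is a form of the classical formula for the derivative of $\exp$.
Versions of it underlie the exponentiation of Hamiltonian spaces in \cite{AKM}, and
occur in \cite{Mu} and in the appendix of \cite{FM}.
The right-invariant vector fields of $G^*$ are expressed in terms of $\Omega$ in \cite{FM},
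for the purpose of rewriting a dynamical Yang-Baxter equation.
Finally, the map $m\mapsto b$ of Theorem 1 below is, up to normalization, the one used to linearize
PL structures in \cite{Al,AMW} for compact groups and in \cite{AM} for coboundary ones.
Our contribution is to combine these into a direct proof of (\ref{main}).

Section 2 contains the proof, for any solution of (\ref{YB}).
In Section 3 we read off the two theorems of \cite{FM}, and Section 4 is a summary.

\medskip
\noindent
{\em Remark 1.}
As in \cite{FM}, every bracket on $\M_\CG$ that we use has a function of $M$ as one of its arguments,
and is therefore a derivative along one of the vector fields (\ref{PB}).
No larger Poisson algebra has to be specified.

\section{The case of a general constant $r$-matrix}

In Subsection 2.1 we recall the definition of $G^*$, in a notation that does not
distinguish between real, imaginary and vanishing $\nu$.
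The momentum map is obtained in Subsection 2.2.

\subsection{Recall of the dual PL group}

Adjoin to the ground field a symbol $\eps$ with $\eps^2=\nu^2$. Extension of scalars gives
a Lie algebra with an invariant scalar product,
\begin{equation}
\D=\G+\eps\G,\qquad
\lla Y+\eps X,Y'+\eps X'\rra=\langle Y,X'\rangle+\langle X,Y'\rangle.
\label{double}
\end{equation}
By (\ref{YB}) and the antisymmetry of $R^\nu$, the elements
\begin{equation}
X^*:=R^\nu X+\eps X,\qquad X\in\G,
\label{star}
\end{equation}
form an isotropic subalgebra $\G^*$. It is complementary to the isotropic subalgebra $\G$, and
$\lla X^*,T\rra=\langle X,T\rangle$ for $T\in\G$.
This is the Drinfeld double associated with $R^\nu$.
It has the anti-automorphism $(Y+\eps X)^\dagger=-Y+\eps X$, whose $(-1)$-eigenspace is $\G$.

Let $D$ be a Lie group with Lie algebra $\D$ to which $\dagger$ lifts as an anti-automorphism,
for instance the simply connected one.
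The dual PL group is the connected subgroup $G^*\subset D$ with Lie algebra $\G^*$,
equipped with the standard PB \cite{STS,LW}
\begin{equation}
\{f,h\}_{G^*}(b)=\lla\nabla f,\,b\,(\nabla' h)\,b^{-1}\rra.
\label{dual}
\end{equation}
The gradients $\nabla f,\nabla' f\in\G$ at $b$ are defined by $df(\xi b)=\lla\nabla f,\xi\rra$ and
$df(b\xi)=\lla\nabla' f,\xi\rra$ for $\xi\in\G^*$.

\subsection{The momentum map on $\M_\CG$}

\noindent
{\bf Theorem 1.}
{\em Let $M\mapsto b\in G^*$ be a smooth map, defined on an open subset of $\CG$, that satisfies
\begin{equation}
b\,b^\dagger=e^{2\eps m}.
\label{b}
\end{equation}
Then $b$ is a momentum map on the corresponding part of $\M_\CG$, that is,
it obeys (\ref{mom}) and is a Poisson map with respect to (\ref{dual}).
A solution of (\ref{b}) with $b(e)=e$ always exists near $M=e$.}

\medskip
The proof uses two elementary lemmas. A dot denotes the derivative along a curve at a given point.

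\medskip
\noindent
{\bf Lemma 1.}
{\em Let $u$ be a curve in the Lie algebra of any Lie group, with $\chi(\ad_u)$ defined,
and let $E=e^{2u}$. For any elements $X,Y$ of this Lie algebra,}
\begin{equation}
\dot u=[Y,u]+\chi(\ad_u)X
\quad\Longrightarrow\quad
\dot E=(X+Y)E+E(X-Y).
\label{exp}
\end{equation}

\noindent
{\bf Lemma 2.}
{\em Let $b$ be a curve in $D$ and $E=bb^\dagger$. If $\dot E=\xi E+E\xi^\dagger$ with $\xi\in\D$,
then $b^{-1}\dot b-b^{-1}\xi b\in\G$.}

\medskip
\noindent
{\em Proof of Lemma 1.}
Put $z=\ad_u$, so that $\dot u=\chi(z)X-zY$. The formula for the derivative of $\exp$ gives
\[
E^{-1}\dot E=\frac{1-e^{-2z}}{z}\,\dot u=(1+e^{-2z})X-(1-e^{-2z})Y,
\]
and the last expression equals $(X-Y)+E^{-1}(X+Y)E$. {\em Q.E.D.}

\medskip
\noindent
{\em Proof of Lemma 2.}
The element $\zeta=b^{-1}\dot b-b^{-1}\xi b$ satisfies
$b(\zeta+\zeta^\dagger)b^\dagger=\dot E-\xi E-E\xi^\dagger=0$.
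Hence $\zeta^\dagger=-\zeta$. {\em Q.E.D.}

\medskip
\noindent
{\em Proof of Theorem 1.}
Since $r$ is antisymmetric, $r^\pm=-T^a\otimes r^\mp T_a$.
Thus (\ref{PB}) says that, for any function $\psi$ of $M$,
\begin{equation}
\{\eta(x),\psi\}=\eta(x)\,T^a\,V_{T_a}\psi,
\qquad\hbox{where}\qquad
V_XM:=(r^+X)M-M(r^-X)
\label{V}
\end{equation}
defines a vector field $V_X$ on $\CG$ for each $X\in\G$. We claim that
\begin{equation}
V_Xm=[rX,m]+\chi(\half\ad_m)X=[R^\nu X,m]+\chi(\nu\,\ad_m)X.
\label{key}
\end{equation}
Indeed, Lemma 1 with $(\half m,\half X,rX)$ in place of $(u,X,Y)$ shows that the diffeomorphism
$\exp$ maps the middle expression to $V_XM$. The second equality is the definition (\ref{r}) of $f_\nu$.

Now apply Lemma 1 in $D$, with $(\eps m,\eps X,R^\nu X)$ in place of $(u,X,Y)$.
As $\chi$ is even and $\eps^2=\nu^2$, we have $\chi(\ad_{\eps m})=\chi(\nu\,\ad_m)$,
so the hypothesis of the lemma is (\ref{key}) multiplied by $\eps$. Therefore
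\begin{equation}
V_XE=X^*E+E\,(X^*)^\dagger\qquad\hbox{for}\qquad E:=e^{2\eps m}.
\label{VE}
\end{equation}
By Lemma 2, $b^{-1}V_Xb-b^{-1}X^*b$ lies in $\G\cap\G^*=\{0\}$, which means that
\begin{equation}
V_Xb=X^*b.
\label{Vb}
\end{equation}
Inserting this in (\ref{V}) gives $\{\eta_{ij}(x),b\}b^{-1}=(\eta(x)T^a)_{ij}\,T_a^*$, which is (\ref{mom}).

Next, let $f,h$ be functions on $G^*$, put $Z=\nabla f\in\G$, and let a dot stand for the
derivative $\{f(b),\,\cdot\,\}$.
By (\ref{mom}), $\dot\eta=-\eta Z$ is an infinitesimal symmetry transformation.
The symmetry acts on $m$ by conjugation, so $\dot m=[Z,m]$ and $\dot E=[Z,E]=ZE+EZ^\dagger$.
Lemma 2 gives $b^{-1}\dot b-b^{-1}Zb\in\G$. Since $\G$ is isotropic,
\begin{equation}
\{f(b),h(b)\}=\lla b^{-1}\dot b,\nabla'h\rra=\lla b^{-1}Zb,\nabla'h\rra=\{f,h\}_{G^*}(b).
\label{Poisson}
\end{equation}

Finally, for small $m$ the inverse function theorem provides a smooth factorisation
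$e^{\eps m}=b\,e^k$ with $b\in G^*$ near $e$ and $k\in\G$ near $0$.
Then $bb^\dagger=e^{\eps m}e^{-k}e^{k}e^{\eps m}=e^{2\eps m}$. {\em Q.E.D.}

\medskip
\noindent
{\em Remark 2.}
The PB on $\M_\CG$ comes from a symplectic form \cite{FG,BFP}, so (\ref{mom}) determines
the one-form $db\,b^{-1}$.
Any other momentum map thus differs from $b$ by a locally constant right factor.

\section{The factorisable and the compact cases}

It remains to write out $D$, $\eps$ and $\dagger$ in the two cases considered in \cite{FM}.
Corollaries 1 and 2 below are Theorems 1 and 2 of that paper.

\subsection{The momentum map for factorisable PL groups}

Let $\nu\neq0$ belong to the ground field, and write $R^\nu=2\nu R$, $R^\pm=R\pm\half I$.
Identify $Y+\eps X$ with $(Y+\nu X,Y-\nu X)\in\G\oplus\G$. Then
\[
X^*=2\nu(R^+X,R^-X),\qquad
\lla(X_1,X_2),(Y_1,Y_2)\rra=\frac{\langle X_1,Y_1\rangle-\langle X_2,Y_2\rangle}{2\nu},
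\]
and we take $D=G\times G$ with $(g,g')^\dagger=(g'^{-1},g^{-1})$.
For $b=(\Omega^+,\Omega^-)\in G^*$ we have $bb^\dagger=(\Omega,\Omega^{-1})$, where
$\Omega:=\Omega^+(\Omega^-)^{-1}$.
Near the unit element, the variable $\Omega$ identifies $G^*$ with a domain in $G$, on which one uses
the Semenov-Tian-Shansky PB \cite{STS}
\begin{equation}
\{\Omega_1,\Omega_2\}=2\nu\left(R\,\Omega_1\Omega_2+\Omega_1\Omega_2R
-\Omega_1R^-\Omega_2-\Omega_2R^+\Omega_1\right).
\label{STS}
\end{equation}

\medskip
\noindent
{\bf Corollary 1.}
{\em In the factorisable case the momentum map is $\Omega=M^{2\nu}$ for $M$ near $e$.
Moreover, $M^{2\nu}$ satisfies (\ref{STS}) on the whole of $\M_\CG$.}

\medskip
\noindent
{\em Proof.}
Since $e^{2\eps m}=(M^{2\nu},M^{-2\nu})$, equation (\ref{b}) reads $\Omega=M^{2\nu}$, and Theorem 1 applies.
The first component of (\ref{VE}) is $V_X\Omega=2\nu\bigl((R^+X)\Omega-\Omega(R^-X)\bigr)$,
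and it holds on all of $\CG$. Hence (\ref{V}) gives
\[
\{\eta_1(x),\Omega_2\}=\eta_1(x)W,\qquad W=2\nu(\Omega_2R^+-R^-\Omega_2).
\]
The symmetry acts on $\Omega$ by conjugation, so $\{\Omega_1,\Omega_2\}=[\Omega_1,W]$.
This is (\ref{STS}), because the invariant tensor $I$ commutes with $\Omega_1\Omega_2$. {\em Q.E.D.}

\subsection{The momentum map for the standard compact PL groups}

Let $\G$ be the compact real form of a complex simple Lie algebra $\A$, defined by a Chevalley basis
$E_{\pm\alpha}$, $H_{\alpha_k}$.
Write $X=X_++X_0+X_-$ for the triangular decomposition in $\A$.
The standard $r$-matrix is $R^\nu=\theta\Ri$, where $\Ri X=\mi(X_+-X_-)$ and $\nu=\mi\theta$
with real $\theta\neq0$.

Setting $\eps=\mi\theta$ identifies $\D$ with $\A$, regarded as a real Lie algebra.
The scalar product (\ref{double}) becomes $\theta^{-1}\mathrm{Im}\langle\ ,\ \rangle$, and
$\dagger$ becomes minus the Cartan involution.
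We have $X^*=\mi\theta(2X_++X_0)$, so $\G^*$ is the real span $\B$ of the $H_{\alpha_k}$ and of
$E_\alpha$, $\mi E_\alpha$ for $\alpha>0$.
Take for $D$ a connected group with Lie algebra $\A$, and let $B=G^*$ be the subgroup generated by $\B$,
with the PB (\ref{dual}).
By the Iwasawa and Cartan decompositions \cite{Kn}, $\dagger$ lifts to $D$ and
$b\mapsto\Omega:=bb^\dagger$ is a diffeomorphism from $B$ onto $e^{\mi\G}$.

\medskip
\noindent
{\bf Corollary 2.}
{\em In the compact case the momentum map is defined on the whole of $\M_\CG$ and is given by
$\Omega=M^{2\nu}=e^{2\mi\theta m}$. In the parametrization $\Omega=e^{2\mi\omega}$, it is $\omega=\theta m$.}

\medskip
\noindent
{\em Proof.}
Equation (\ref{b}) reads $bb^\dagger=e^{2\mi\theta m}$. It has a unique smooth solution $b:\CG\to B$,
to which Theorem 1 applies. {\em Q.E.D.}

\section{Conclusion}

The formula $\Omega=M^{2\nu}$ is explained by (\ref{key}): the function $f_\nu$ is exactly
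what is needed to exchange the parameter $\frac12$ for $\nu$ in the vector fields $V_X$.
Apart from the definitions of the brackets, the proof uses the derivative of the exponential
map and, for the global statement in the compact case, the identification $B\simeq e^{\mi\G}$.
The Heisenberg doubles, and the brackets of two logarithmic variables, are not needed.

Theorem 1 also applies to solutions of (\ref{YB}) that were not treated in \cite{FM}.
These include the compact $r$-matrices with an additional Cartan term, and
the triangular case $\nu=0$, $R^\nu\neq0$, for which a correspondence between $M$ and $G^*$ was
anticipated in the concluding section of \cite{FM}.
In the triangular case one may take for $D$ the semidirect product with elements $e^{\eps X}q$
($X\in\G$, $q\in G$). The momentum map is then the element of $G^*$ near $e$ that has the form $e^{\eps m}q$.
For $R^\nu=0$ this is the Abelian momentum map $m$ of \cite{BFP}.

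\end{document}
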